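\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,fullpage,times}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Variance of real zeros of random orthogonal polynomials via a winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lubinsky and Pritsker on the linear
growth of the variance of the number of real zeros of Gaussian orthogonal
polynomials. The zeros of a function $f$ are counted by the winding of the
curve $f'|f'|+if$. The angular velocity of this curve has finite variance, so
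there is no singularity on the diagonal to analyze, and the theorem follows by
dominated convergence. We also show that its hypothesis of uniformly bounded
orthonormal polynomials can be dropped.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $\mu$ be a finite positive Borel measure on $\R$ with infinite compact
support, and let $p_n(x)=\gamma_nx^n+\cdots$, $\gamma_n>0$, be its orthonormal
polynomials. Given independent standard Gaussian variables $a_0,a_1,\dots$, put
\[
G_n(x)=\sum_{j=0}^n a_jp_j(x),
\]
and write $N_n([a,b])$ for the number of zeros of $G_n$ in $[a,b]$.

Kac \cite{Kac} showed that a Gaussian combination of $1,x,\dots,x^n$ has about
$(2/\pi)\log n$ real zeros on average. For Legendre polynomials, Das \cite{Das}
found about $n/\sqrt3$ zeros in $[-1,1]$, and Lubinsky, Pritsker and Xie
\cite{LPX} extended this to a large class of measures. Granville and Wigman
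\cite{GW} obtained the asymptotic variance for trigonometric polynomials.
Lubinsky and Pritsker \cite{LP} did so for $G_n$, by estimating the
determinants in the two-point Kac--Rice density. Gass \cite{Gass1} gave a
shorter analysis of that density for general Gaussian processes, and later
treated all cumulants, including those of $N_n([a,b])$ \cite{Gass2}. Do,
H.~Nguyen, O.~Nguyen and Pritsker \cite{DNNP} combined the estimates of
\cite{LP} with Wiener chaos to prove a central limit theorem.

The two-point density is defined by a conditioning that degenerates when the
two points meet. Even the argument of \cite{Gass1}, the simplest that we know,
therefore has three parts: divided differences at small distances,
nondegeneracy of a $4\times4$ covariance matrix at intermediate distances, and
a matrix expansion at large distances. Our aim is a proof that never forms
this density for $G_n$, and in which one inequality covers all distances. The
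statement requires the following notion.

\begin{defn}\label{defn1.1}
The measure $\mu$ is \emph{regular} (in the sense of Stahl, Totik and Ullman)
if $\gamma_n^{1/n}$ tends to the reciprocal of the logarithmic capacity of
$\supp\mu$.
\end{defn}

Let $\omega$ be the density of the equilibrium measure of $\supp\mu$. It is
positive and continuous in the interior of the support \cite{ST}. Define
\begin{equation}\label{eq:S}
S(u)=\frac{\sin\pi u}{\pi u},\qquad
G=\frac{\pi^2}{3}(1-S^2)-(S')^2,\qquad
H=-(1-S^2)S''-S(S')^2,
\end{equation}
and
\begin{equation}\label{eq:c}
\Xi=\frac{\sqrt{G^2-H^2}+H\arcsin(H/G)}{\pi^2(1-S^2)^{3/2}}-\frac13,
\qquad
c=\int_{-\infty}^{\infty}\Xi(u)\,du+\frac1{\sqrt3}.
\end{equation}
These agree with \cite[(1.3)--(1.8)]{LP}. We have only expanded the
determinants $G$ and $H$, and eliminated the determinant $F$ used there by
Sylvester's identity $(1-S^2)F=G^2-H^2$.

\begin{thm}[Lubinsky and Pritsker]\label{thm1.2}
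Let $\mu$ be regular. Suppose that $\mu$ is absolutely continuous on an
interval $[a',b']\subset\supp\mu$, with a positive continuous density $\mu'$
there, and that
\begin{equation}\label{eq:bdd}
\sup_{n\ge1}\|p_n\|_{L_\infty[a',b']}<\infty .
\end{equation}
Then for every $[a,b]\subset(a',b')$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\Var[N_n([a,b])]=c\int_a^b\omega(x)\,dx .
\end{equation}
\end{thm}

One further estimate, which plays no part in the proof of
Theorem~\ref{thm1.2}, gives a stronger result that appears to be new.

\begin{thm}\label{thm1.3}
Theorem~\ref{thm1.2} remains true without the hypothesis \eqref{eq:bdd}.
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}[(a)]
\item It is well known that the winding of $f'+if$ counts the zeros of $f$;
see Angst and Poly \cite{AP} and Hungerb\"uhler and Wasem \cite{HW}. The
angular velocity of that curve is $(f'^2-ff'')/(f^2+f'^2)$, which has infinite
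variance when $(f,f',f'')$ is a nondegenerate Gaussian vector. The new step
here is to use $f'|f'|+if$ instead. The zero count then becomes, up to an
error of at most $1$, the integral of a square integrable function of a
Gaussian vector, as in the setting of Breuer and Major \cite{BM}.

\item Several ingredients are borrowed. Lemma~\ref{lem2.2}(b) is the form of
Gebelein's inequality \cite{Geb} for even functions; compare Arcones
\cite[Lemma~1]{Arc}. The use of Totik's universality limit, and of the
Christoffel--Darboux formula together with Bernstein's inequality, follows
\cite{LP}. Gass \cite{Gass1} identified local convergence and square
integrable decay of the covariance as the two properties that matter. No
result of \cite{LP} or \cite{Gass1} is assumed.

\item Hypothesis \eqref{eq:bdd} is a real restriction. Ambroladze \cite{Amb}
constructed positive continuous weights on an interval whose orthonormal
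polynomials are unbounded at a given point.
\end{enumerate}
\end{rems}

In Section~\ref{sec2} we state four lemmas and deduce Theorem~\ref{thm1.2}.
Section~\ref{sec3} treats the winding number, Section~\ref{sec4} the
reproducing kernel, and Section~\ref{sec5} the value of the constant. The
appendix, Section~\ref{sec6}, contains the proof of Theorem~\ref{thm1.3}. The
letter $C$ stands for constants, not always the same, that do not depend on
$n,x,s,t,u$ or $\Lambda$.

\section{The proof of Theorem~\ref{thm1.2}}\label{sec2}

For a real function $f$, let $N_f[\alpha,\beta]$ be its number of zeros in
$[\alpha,\beta]$, and let $Jf=(f,f',f'')$. For $z=(z_0,z_1,z_2)\in\R^3$ put
\begin{equation}\label{eq:h}
h(z)=\frac{|z_1|\,(z_1^2-2z_0z_2)}{\pi\,(z_0^2+z_1^4)},
\end{equation}
with $h(z)=0$ when $z_0=z_1=0$. Note that $h(-z)=h(z)$.

\begin{lem}\label{lem2.1}
If $f\in C^2[\alpha,\beta]$ has no multiple zero and $f(\alpha)\ne0$, then
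\[
\Bigl|N_f[\alpha,\beta]-\int_\alpha^\beta h(Jf(t))\,dt\Bigr|\le1 .
\]
\end{lem}

Call a centered Gaussian vector in $\R^3$ \emph{$M$-nondegenerate} if the
eigenvalues of its covariance matrix lie in $[1/M,M]$. In the next lemma the
joint law of $U$ and $V$ may be degenerate. In particular, $U=V$ is allowed.

\begin{lem}\label{lem2.2}
Fix $M\ge1$, and let $(U,V)$ range over the jointly Gaussian pairs of
$M$-nondegenerate vectors. Then
\begin{enumerate}[(a)]
\item $\E|h(U)|^{5/2}\le C_M$;
\item $|\Cov[h(U),h(V)]|\le C_M\sum_{j,l=0}^{2}\Cov[U_j,V_l]^2$;
\item $\Cov[h(U),h(V)]$ is a continuous function of the covariance matrix of
$(U,V)$.
\end{enumerate}
\end{lem}

Both lemmas are proved in Section~\ref{sec3}. We apply them to
$f_n(t)=n^{-1/2}G_n(t/n)$, whose covariance is
\[
r_n(s,t)=\frac1nK_{n+1}\Bigl(\frac sn,\frac tn\Bigr),
\qquad\text{where}\quad K_n(x,y)=\sum_{j=0}^{n-1}p_j(x)p_j(y).
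\]
Thus $\Cov[f_n^{(j)}(s),f_n^{(l)}(t)]=r_n^{(j,l)}(s,t)$, where
$r_n^{(j,l)}=\partial_s^j\partial_t^lr_n$. Let $X$ be the centered stationary
Gaussian process with covariance $S$. It has smooth paths. For $x\in(a',b')$,
the process $X_x(t)=\sqrt{\omega(x)/\mu'(x)}\,X(\omega(x)t)$ has covariance
\begin{equation}\label{eq:R}
R_x(u)=\frac{\omega(x)}{\mu'(x)}S(\omega(x)u)
=\frac1{2\pi\mu'(x)}\int_{-\pi\omega(x)}^{\pi\omega(x)}e^{iu\xi}\,d\xi .
\end{equation}
Every derivative of $S$, and hence of $R_x$, is $O(1/(1+|u|))$, locally
uniformly in $x$.

\begin{lem}\label{lem2.3}
Assume the hypotheses of Theorem~\ref{thm1.2} other than \eqref{eq:bdd}. Let
$I\subset(a',b')$ be a compact interval, and let $j,l\ge0$.
\begin{enumerate}[(a)]
\item Uniformly for $x\in I$ and $s,t$ in compact subsets of $\R$,
\[
\lim_{n\to\infty}r_n^{(j,l)}(nx+s,nx+t)=\partial_s^j\partial_t^lR_x(t-s).
\]
\item There is an $M$ such that $JX_x(0)$ and $Jf_n(nx)$ are
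$M$-nondegenerate for all $x\in I$ and all $n\ge n_0$.
\item If \eqref{eq:bdd} holds, then $|r_n^{(j,l)}(s,t)|\le C/(1+|s-t|)$ for
$s,t\in nI$.
\end{enumerate}
\end{lem}

\begin{proof}
See Section~\ref{sec4}.
\end{proof}

The last lemma is the classical computation for a stationary process. It is
needed only to recognize the limiting constant in the form \eqref{eq:c}.

\begin{lem}\label{lem2.4}
The function $\Xi$ is integrable, and $T^{-1}\Var[N_X[0,T]]\to c$ as
$T\to\infty$.
\end{lem}

\begin{proof}
See Section~\ref{sec5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
Let $f$ be a Gaussian process with smooth paths such that $Jf(t)$ is
$M$-nondegenerate for all $t\in[\alpha,\beta]$. The densities of the variables
$f(t)$ are uniformly bounded. So almost surely $f(\alpha)\neq0$ and, by
Bulinskaya's lemma \cite[Proposition~1.20]{AW}, $f$ has no multiple zero.
Lemma~\ref{lem2.1} and the triangle inequality for standard deviations give
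\begin{equation}\label{eq:sd}
\left|\Var[N_f[\alpha,\beta]]^{1/2}
-\Bigl(\int_\alpha^\beta\!\!\int_\alpha^\beta
\Cov[h(Jf(s)),h(Jf(t))]\,dt\,ds\Bigr)^{1/2}\right|\le1 .
\end{equation}
Here Lemma~\ref{lem2.2}(a) justifies Fubini's theorem and shows that both
terms are finite.

By Lemma~\ref{lem2.3}(b), this applies to $X_x$ on any interval, and to $f_n$
on $[na,nb]$ for $n\ge n_0$. For $x\in[a,b]$ put
\[
\psi_n(x,u)=\Cov[h(Jf_n(nx)),h(Jf_n(nx+u))],\qquad
\psi(x,u)=\Cov[h(JX_x(0)),h(JX_x(u))],
\]
with $\psi_n(x,u)=0$ if $x+u/n\notin[a,b]$. For $a<x<b$ and every $u$,
Lemmas~\ref{lem2.2}(c) and \ref{lem2.3}(a) give $\psi_n(x,u)\to\psi(x,u)$.
Lemmas~\ref{lem2.2}(b) and \ref{lem2.3}(c) give
$|\psi_n(x,u)|\le C(1+|u|)^{-2}$. By dominated convergence,
\begin{equation}\label{eq:dct}
\lim_{n\to\infty}\int_a^b\!\!\int_\R\psi_n(x,u)\,du\,dx
=\int_a^b\!\!\int_\R\psi(x,u)\,du\,dx .
\end{equation}
The integral on the left is $1/n$ times the double integral in \eqref{eq:sd}
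for $f_n$, as the substitution $s=nx$, $t=nx+u$ shows. Hence
$n^{-1}\Var[N_n([a,b])]$ tends to the right side of \eqref{eq:dct}.

To evaluate the inner integral, apply \eqref{eq:sd} to $X_x$ on $[0,T]$. Since
$|\psi(x,u)|\le C(1+|u|)^{-2}$ by Lemma~\ref{lem2.2}(b), stationarity gives
\[
\int_\R\psi(x,u)\,du
=\lim_{T\to\infty}\int_{-T}^T\Bigl(1-\frac{|u|}T\Bigr)\psi(x,u)\,du
=\lim_{T\to\infty}\frac1T\Var[N_{X_x}[0,T]].
\]
But $N_{X_x}[0,T]=N_X[0,\omega(x)T]$, so by Lemma~\ref{lem2.4} the last limit
is $c\,\omega(x)$. This proves \eqref{eq:main}.
\end{proof}

\section{The winding number - Lemmas~\ref{lem2.1} and \ref{lem2.2}}\label{sec3}

\begin{proof}[Proof of Lemma~\ref{lem2.1}]
The curve $f'|f'|+if$ is $C^1$ and avoids the origin, so it has a $C^1$
argument $\pi\theta$. Since $(f'|f'|)'=2|f'|f''$,
\[
\theta'=\frac{f'|f'|\cdot f'-f\cdot2|f'|f''}{\pi(f'^4+f^2)}=h(Jf).
\]
The zeros of $f$ are exactly the points where $\theta$ is an integer, and at
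these points $\theta'=1/(\pi|f'|)>0$. So $\lfloor\theta\rfloor$ jumps up by
$1$ at each zero and is constant between zeros. Therefore
$N_f[\alpha,\beta]=\lfloor\theta(\beta)\rfloor-\lfloor\theta(\alpha)\rfloor$,
which is within $1$ of $\theta(\beta)-\theta(\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2.2}]
(a) Let $d=(z_0^2+z_1^4)^{1/4}$. Then $|z_0|\le d^2$ and $|z_1|\le d$, so
\[
|h(z)|\le\frac{1+2|z_2|}{\pi d}\le\frac{1+|z_2|}{|z_0z_1|^{1/3}} .
\]
The density of $U$ is at most $M^{3/2}e^{-|z|^2/(2M)}$, and $|y|^{-5/6}$ is
locally integrable on $\R$. This gives (a).

(b) Let $A$ and $A'$ be the covariance matrices of $U$ and $V$, and let
$B=(\Cov[U_j,V_l])_{j,l}$. The singular value decomposition of
$A^{-1/2}BA'^{-1/2}$ lets us write $U=L\xi$ and $V=L'\eta$, where $L,L'$ are
invertible matrices and $\xi,\eta$ are standard Gaussian vectors with
\[
\E[\xi_j\eta_l]=\lambda_j\delta_{jl},\qquad 0\le\lambda_j\le\min\{1,M\|B\|\}.
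\]
Let $\mathcal H_m$, $m\in\mathbb Z_{\ge0}^3$, be the orthonormal Hermite
polynomials in three variables. By Mehler's formula,
$\E[\mathcal H_m(\xi)\mathcal H_{m'}(\eta)]=\lambda^m\delta_{mm'}$. By (a) we
may expand $h(U)=\sum b_m\mathcal H_m(\xi)$ and
$h(V)=\sum b'_m\mathcal H_m(\eta)$ in $L_2$. Since $h$ is even, there are no
terms with $|m|=1$. Hence, by Cauchy--Schwarz,
\[
|\Cov[h(U),h(V)]|=\Bigl|\sum_{|m|\ge2}b_mb'_m\lambda^m\Bigr|
\le M^2\|B\|^2\bigl(\E[h(U)^2]\,\E[h(V)^2]\bigr)^{1/2},
\]
and (b) follows from (a).

(c) If the covariance matrices of $(U_n,V_n)$ converge to that of $(U,V)$,
then $(U_n,V_n)\to(U,V)$ in law. The function $h$ is continuous off the line
$z_0=z_1=0$, which $U$ and $V$ almost surely avoid. So
$(h(U_n),h(V_n))\to(h(U),h(V))$ in law. By (a), the variables $h(U_n)$,
$h(V_n)$ and $h(U_n)h(V_n)$ are bounded in $L_{5/4}$. They are therefore
uniformly integrable, and their expectations converge.
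\end{proof}

\section{The reproducing kernel - Lemma~\ref{lem2.3}}\label{sec4}

We use Totik's universality limit \cite[Theorem~2.2]{Totik}, for real
arguments only. It states that if $\mu$ is regular, and is absolutely
continuous on $[a',b']$ with a positive continuous density, then
\begin{equation}\label{eq:totik}
\lim_{n\to\infty}\frac1nK_n\Bigl(x+\frac sn,x+\frac tn\Bigr)=R_x(t-s),
\end{equation}
uniformly for $x$ in compact subsets of $(a',b')$ and $s,t$ in compact subsets
of $\R$. By the uniformity, $K_n$ may be replaced by $K_{n+1}$.

Choose compact intervals $I\subset I_1\subset I_2\subset(a',b')$, each in the
interior of the next. If $Q(s,t)$ is a polynomial of degree at most $n+1$ in
each variable, then Bernstein's inequality, applied repeatedly in each
variable, gives
\begin{equation}\label{eq:bern}
\sup_{(nI_1)^2}|\partial_s^j\partial_t^lQ|\le C_{j,l}\sup_{(nI_2)^2}|Q| .
\end{equation}
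The usual factor $n^{j+l}$ is absorbed by the dilation of the intervals.

\begin{proof}[Proof of Lemma~\ref{lem2.3}]
(a) The case $j=l=0$ is \eqref{eq:totik}. That limit also bounds $r_n(s,s)$ on
$nI_2$, so $|r_n|\le C$ on $(nI_2)^2$ by Cauchy--Schwarz. By \eqref{eq:bern},
each derivative of $r_n$ is bounded on $(nI_1)^2$, uniformly in $n$. Now use
induction on $j+l$, applying Taylor's inequality
\[
|g'(t)|\le\frac2\delta\sup_{[t,t+\delta]}|g|+\delta\sup_{[t,t+\delta]}|g''|
\]
in either variable to the derivatives of $r_n(nx+s,nx+t)-R_x(t-s)$, and
letting first $n\to\infty$ and then $\delta\to0$.

(b) By \eqref{eq:R}, for every unit vector $v\in\R^3$,
\[
\Var[v\cdot JX_x(0)]=\frac1{2\pi\mu'(x)}
\int_{-\pi\omega(x)}^{\pi\omega(x)}|v_0+iv_1\xi-v_2\xi^2|^2\,d\xi>0 .
\]
This is continuous in $(x,v)$, so compactness gives the claim for $JX_x(0)$.
The claim for $Jf_n(nx)$ then follows from (a).

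(c) The Christoffel--Darboux formula reads
\[
(s-t)\,r_n(s,t)=\frac{\gamma_n}{\gamma_{n+1}}
\bigl(p_{n+1}(s/n)\,p_n(t/n)-p_n(s/n)\,p_{n+1}(t/n)\bigr).
\]
Here $\gamma_n/\gamma_{n+1}=\int xp_np_{n+1}\,d\mu$ is bounded because
$\supp\mu$ is compact. So by \eqref{eq:bdd}, the polynomial
$Q=(1+i(s-t))\,r_n$ is bounded on $(nI_2)^2$, uniformly in $n$. By
\eqref{eq:bern}, so is each of its derivatives on $(nI)^2$. Every derivative
of $(1+iu)^{-1}$ is $O(1/(1+|u|))$, so Leibniz's rule applied to
$r_n=Q/(1+i(s-t))$ gives (c).
\end{proof}

\section{The constant - Lemma~\ref{lem2.4}}\label{sec5}

\begin{proof}[Proof of Lemma~\ref{lem2.4}]
Write $N=N_X[0,T]$. The process $X$ has smooth paths, and $|S(u)|<1$ for
$u\ne0$. So Rice's formulas \cite[Theorem~3.2]{AW} give
\[
\E[N]=\frac T\pi\sqrt{-S''(0)}=\frac T{\sqrt3},\qquad
\E[N(N-1)]=\int_{-T}^T(T-|u|)\rho(u)\,du,
\]
where
\[
\rho(u)=\frac{\E\bigl[\,|X'(0)X'(u)|\;\big|\;X(0)=X(u)=0\bigr]}
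{2\pi\sqrt{1-S(u)^2}} .
\]
The covariances of $X'(0)$ and of $X'(u)$ with $(X(0),X(u))$ are $(0,-S'(u))$
and $(S'(u),0)$. By Gaussian regression, their common conditional variance
$\sigma^2$ and their conditional covariance $\tau$ are
\[
\sigma^2=\frac{\pi^2}3-\frac{(S')^2}{1-S^2}=\frac G{1-S^2},\qquad
\tau=-S''-\frac{S(S')^2}{1-S^2}=\frac H{1-S^2}.
\]
Here $\sigma>0$, since $1$, $e^{iu\xi}$ and $\xi$ are linearly independent on
the spectrum $[-\pi,\pi]$ of $X$. The absolute value of the product of two
such centered Gaussian variables has the classical mean
$\frac2\pi\bigl(\sqrt{\sigma^4-\tau^2}+\tau\arcsin(\tau/\sigma^2)\bigr)$.
Hence $\rho=\Xi+\frac13$.

By \eqref{eq:sd}, $N$ has finite variance for every $T$. Since $\rho\ge0$, it
follows that $\Xi$ is locally integrable. As $|u|\to\infty$, we have
$S^2=O(u^{-2})$, $G=\pi^2/3+O(u^{-2})$ and $H=O(|u|^{-1})$, so
$\Xi=O(u^{-2})$ by \eqref{eq:c}. Thus $\Xi$ is integrable, and
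\[
\frac1T\Var[N]=\frac1{\sqrt3}+\int_{-T}^T\Bigl(1-\frac{|u|}T\Bigr)\Xi(u)\,du
\longrightarrow c.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm1.2} is now complete.

\section{Appendix - proof of Theorem~\ref{thm1.3}}\label{sec6}

Hypothesis \eqref{eq:bdd} was used only to control large $|u|$ in
\eqref{eq:dct}. Orthonormality can do this instead: it bounds the $L_2$ mass
of the kernel, and the local limit already accounts for all of that mass. The
idea of reading off $L_2$ norms of kernels from their diagonal values is
familiar from Lubinsky's work on universality \cite{Lub}. Let
\[
D_n(I,\Lambda)=\{(s,t)\in(nI)^2:\ |s-t|\ge\Lambda\}.
\]

\begin{lem}\label{lem6.1}
Let $\mu,I,j,l$ be as in Lemma~\ref{lem2.3}, without \eqref{eq:bdd}. Then for
$\Lambda\ge2$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\frac1n\iint_{D_n(I,\Lambda)}r_n^{(j,l)}(s,t)^2\,ds\,dt
\le\frac C\Lambda .
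\end{equation}
\end{lem}

\begin{proof}
First let $l=0$, and allow any $\Lambda\ge1$. Orthonormality,
Lemma~\ref{lem2.3}(a), and Plancherel's theorem applied to \eqref{eq:R} give in
turn, uniformly for $x\in I$,
\begin{align*}
\int_{na'}^{nb'}r_n^{(j,0)}(nx,t)^2\mu'(t/n)\,dt
&\le r_n^{(j,j)}(nx,nx)=(-1)^jR_x^{(2j)}(0)+o(1)\\
&=\mu'(x)\int_\R R_x^{(j)}(u)^2\,du+o(1).
\end{align*}
By Lemma~\ref{lem2.3}(a), the range $|t-nx|<\Lambda$ contributes
$\mu'(x)\int_{-\Lambda}^{\Lambda}R_x^{(j)}(u)^2\,du+o(1)$ to the left side.
The remaining range therefore contributes at most
\[
\mu'(x)\int_{|u|\ge\Lambda}R_x^{(j)}(u)^2\,du+o(1)\le\frac C\Lambda+o(1).
\]
Since $\mu'$ is bounded below on $[a',b']$, integrating over $x\in I$ gives
\eqref{eq:tail}. The case $j=0$ follows by symmetry.

Now let $j,l\ge1$ and $m=j+l$. Let $\chi$ be the indicator of the
$\frac14$-neighborhood of $D_n(I,\Lambda)$, convolved with a fixed smooth
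probability density supported in the disc of radius $\frac18$ about $0$. Then
$\chi=1$ near $D_n(I,\Lambda)$, and each derivative of $\chi$ is bounded
independently of $n$ and $\Lambda$. For large $n$, $\chi$ is supported in
$D_n(I_1,\Lambda/2)$, with $I_1$ as in Section~\ref{sec4}. Since
$\xi^{2j}\eta^{2l}\le\xi^{2m}+\eta^{2m}$, Plancherel's theorem in $\R^2$ gives
\[
\iint_{D_n(I,\Lambda)}\bigl(r_n^{(j,l)}\bigr)^2
\le\|\partial_s^j\partial_t^l(\chi r_n)\|_2^2
\le\|\partial_s^m(\chi r_n)\|_2^2+\|\partial_t^m(\chi r_n)\|_2^2 .
\]
By Leibniz's rule, the right side is at most
\[
C\sum_{k=0}^m\iint_{D_n(I_1,\Lambda/2)}
\Bigl[\bigl(r_n^{(k,0)}\bigr)^2+\bigl(r_n^{(0,k)}\bigr)^2\Bigr].
\]
The cases already proved, applied to $I_1$ and $\Lambda/2$, now give
\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.3}]
It suffices to prove \eqref{eq:dct}. The functions $\psi_n$ are uniformly
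bounded by Lemma~\ref{lem2.2}(a), so the integrals over $|u|<\Lambda$ converge
for each fixed $\Lambda$. By Lemmas~\ref{lem2.2}(b) and \ref{lem6.1},
\[
\limsup_{n\to\infty}\int_a^b\!\!\int_{|u|\ge\Lambda}
\bigl(|\psi_n(x,u)|+|\psi(x,u)|\bigr)\,du\,dx\le\frac C\Lambda .
\]
Letting $\Lambda\to\infty$ gives \eqref{eq:dct}.
\end{proof}

\end{document}
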